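\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\rk}{rank}

\title{The gap below the maximal Betti number for local systems on hyperplane arrangement complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be the complement of an essential arrangement of $n$ hyperplanes in $\C^\ell$, with Betti numbers $b_k$, and let $\LL$ be a non-constant local system of rank $r$ on $M$ over any field. Liu--Yoshinaga (for real arrangements and $r=1$) and Liu--Maxim--Wang showed that the gap $r b_k-\dim H^k(M,\LL)$ is positive for $0\le k\le\ell$. We prove that it is at least $c\,(b_k+b_{k+1})/n$ and at least $c\,b_k/(n-\ell+1)$, where $c>0$ is an absolute constant. Conversely, every arrangement carries a non-constant local system whose gap is at most $C_k(b_k+b_{k+1})/n$. Thus the smallest gap is determined for each arrangement, up to a factor depending only on $k$. The proof combines deletion-restriction with incidence geometry over $\C$.

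\noindent
{\bf MSC-class}: 32S22 (Primary) 52C35, 52C10, 55N25 (Secondary)
\end{abstract}

\section{Introduction}

Consider an essential affine arrangement $\A$ of $n$ hyperplanes in $\C^\ell$, $\ell\ge1$. Write $M(\A)$ for its complement and $b_k=b_k(M(\A))$. Let $\K$ be a field and $\LL$ a $\K$-local system of rank $r$ on $M(\A)$. By Dimca--Papadima \cite{DP} and Randell \cite{Ran}, $M(\A)$ has the homotopy type of a minimal CW-complex, that is, one with $b_k$ cells in each dimension $k$. Therefore
\begin{equation}\label{eq:min}
\dim H^k(M(\A),\LL)\le r\,b_k .
\end{equation}
For $\K=\C$ this was obtained earlier by Cohen \cite{Coh98}.

Liu and Yoshinaga \cite[Theorem 1.1]{LY} proved that if $\A$ is real, $r=1$ and $\LL$ is non-constant, then (\ref{eq:min}) is strict for all $0\le k\le\ell$. They also showed that the two sides differ by at least $2$ when $0<k<\ell$. Answering their questions, Liu, Maxim and Wang \cite[Theorem 1.1]{LMW} proved strictness for all complex arrangements and all ranks. Here we determine how large the difference has to be.

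\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every essential arrangement $\A$ of $n$ hyperplanes in $\C^\ell$, every field $\K$, every non-constant $\K$-local system $\LL$ of rank $r$, and every $0\le k\le\ell$,
\[
\dim H^k(M(\A),\LL)\le r\,b_k-c\cdot\max\left\{\frac{b_k+b_{k+1}}{n},\ \frac{b_k}{n-\ell+1}\right\}.
\]
\end{theorem}

The first term in the maximum has the correct order for every single arrangement.

\begin{theorem}\label{thm:converse}
Let $\K\ne\F_2$ and $C_k=6^{3(k+2)^2}$. For every essential arrangement $\A$ of $n$ hyperplanes in $\C^\ell$, every $0\le k\le\ell$ and every $r\ge1$, there is a non-constant $\K$-local system $\LL$ of rank $r$ with
\[
\dim H^k(M(\A),\LL)\ge r\,b_k-C_k\cdot\frac{b_k+b_{k+1}}{n}.
\]
\end{theorem}

The case $n=\ell=k$ shows that $C_k$ cannot be taken independent of $k$.

For example, if $b_{k+1}\ge\varepsilon n^{k+1}$, then the two sides of (\ref{eq:min}) differ by at least $c\varepsilon n^k$. The two theorems also decide when (\ref{eq:min}) is almost attained. Fix $k$ and $\K\neq\F_2$, and take a sequence of essential arrangements with $\ell\ge k$ and $n\to\infty$. The maximum of $\dim H^k(M(\A),\LL)/b_k$ over non-constant $\LL$ of rank one tends to $1$ if and only if $b_{k+1}/(nb_k)$ tends to $0$.

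As in \cite{LY}, our proof of Theorem \ref{thm:main} uses Cohen's deletion-restriction sequence \cite{Coh02} along hyperplanes with trivial monodromy. A hyperplane with non-trivial monodromy is handled by degenerating $\A$ to a product. What remains are the hyperplanes on which $\LL$ becomes constant. We control their number by the complex Szemer\'edi--Trotter theorem \cite{Toth} and by an argument of de Borbon--Panov \cite{BP1,BP2}. Theorem \ref{thm:converse} rests on the formula of Huh--Katz \cite{HK} for $b_k$ as an intersection number.

We deduce Theorem \ref{thm:main} from a statement about differentials. The cochain complex of a minimal CW-complex with coefficients in $\LL$ has the form
\[
\cdots\to\K^{rb_{k-1}}\overset{\partial_{k-1}}{\longrightarrow}\K^{rb_k}\overset{\partial_k}{\longrightarrow}\K^{rb_{k+1}}\to\cdots .
\]
Put $\rho_k=\rk\partial_k$, so that $\rho_{-1}=\rho_\ell=0$ and
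\begin{equation}\label{eq:rho}
r\,b_k-\dim H^k(M(\A),\LL)=\rho_{k-1}+\rho_k .
\end{equation}
In particular the $\rho_k$ do not depend on the choice of the minimal complex.

\begin{theorem}\label{thm:rank}
There is an absolute constant $C\ge2$ with the following property. Let $\LL$ be non-constant, let $\nu=n-\ell$, and let $s$ be the number of hyperplanes, including the one at infinity, around which $\LL$ has non-trivial monodromy. Then for all $k$,
\[
b_k\le\rho_k+\kappa\,\rho_{k-1},\qquad\text{where }\ \kappa=\max\{\nu+1,\ C\min(\nu,s)\}.
\]
\end{theorem}

When $Cs\le\nu+1$ we have $\kappa=\nu+1$, and this value is optimal. Indeed, let $M(\A)=(\C\smallsetminus\{0,1,\dots,\nu\})\times(\C^*)^{\ell-1}$, and let $\LL$ be the pull-back of a non-constant rank one local system on $\C^*$ by the first coordinate. Then $s=2$, $\rho_k=\binom{\ell-1}{k}$, and $b_k=\rho_k+(\nu+1)\rho_{k-1}$ for all $k$. We do not determine the best constant in general, nor the best dependence on the rank.

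\begin{question}
Does Theorem \ref{thm:rank} always hold with $\kappa=\nu+1$?
\end{question}

\begin{question}
Is $r\,b_k-\dim H^k(M(\A),\LL)$ at least an absolute constant times $(r-\dim H^0(M(\A),\LL))(b_k+b_{k+1})/n$?
\end{question}

Liu and Yoshinaga \cite{LY} also proved that the differentials of the Aomoto complex of a non-zero class are non-zero. Theorem \ref{thm:rank} bounds their ranks.

\begin{proposition}\label{prop:cup}
Let $0\ne w\in H^1(M(\A),\K)$ and $1\le k\le\ell$. Then the map $w\cup\colon H^{k-1}(M(\A),\K)\to H^k(M(\A),\K)$ has rank at least $b_k/(C(n-k+1))$.
\end{proposition}

This fails for Orlik--Solomon algebras of arbitrary matroids (Remark \ref{rem:matroid}), so the proofs must use that $\A$ is realized over $\C$.

Section \ref{sec:prelim} fixes notation and collects the tools. Theorems \ref{thm:main} and \ref{thm:rank} are proved in Section \ref{sec:main}, Theorem \ref{thm:converse} in Section \ref{sec:converse}, and Proposition \ref{prop:cup} in Section \ref{sec:cup}.

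\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Projective arrangements}

From now on $\A$ is a non-empty finite set of hyperplanes in $\PP^\ell=\PP^\ell_\C$, and $M(\A)$ is its complement. An affine arrangement of $n$ hyperplanes is replaced by its projective closure, which has $n+1$ members.

We also regard $\A$ as a set of points in the dual projective space. The \emph{rank} $d$ of $\A$ is the dimension of the span of its linear forms, and $\nu(\A)=|\A|-d$. In the setting of the introduction, $d=\ell+1$ and $\nu(\A)=n-\ell$. A \emph{flat} is the set of all points of $\A$ in some linear subspace. For $e\in\A$, the restriction $\A^e$ of $\A$ to the hyperplane $e$ is the image of $\A\smallsetminus\{e\}$ under the projection from the point $e$. A generic linear section of the arrangement is a generic linear projection of the point set.

Write $b_k(\A)=b_k(M(\A))$ and $P(\A)=\sum_kb_k(\A)t^k$. The symbol $\preceq$ denotes coefficientwise inequality of polynomials. We refer to \cite{OT} for standard facts, such as $b_k(\A)\le|\A|^k/k!$ and
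\begin{equation}\label{eq:dr}
P(\A)=P(\A\smallsetminus\{e\})+tP(\A^e)\qquad(|\A|\ge2).
\end{equation}
In particular $P(\CC)\preceq P(\A)$ for $\CC\subset\A$.

Let $\Phi(\A)$ be the number of maximal chains of flats. Then $\Phi(\A)=|\A|$ if $d=2$, and $\Phi(\A)=\sum_{e\in\A}\Phi(\A^e)$ for all $d\ge2$.

\begin{lemma}\label{lem:flags}
If $\A$ has rank $d$, then $\Phi(\A)\le d!\,b_{d-1}(\A)$.
\end{lemma}

\begin{proof}
The case $d=1$ is trivial. The number $b_{d-1}(\A)$ is the absolute value of the M\"obius invariant of the lattice of flats. Let $X$ run over the flats of rank $d-1$. Weisner's theorem gives $b_{d-1}(\A)=\sum_{X\not\ni e}b_{d-2}(X)$ for each $e\in\A$. Every $X$ misses some element of a fixed basis, so $\sum_Xb_{d-2}(X)\le d\,b_{d-1}(\A)$. Since $\Phi(\A)=\sum_X\Phi(X)$, the lemma follows by induction.
\end{proof}

\subsection{Local system cohomology}

For a local system $\LL$ on $M=M(\A)$, define $\rho_k(M,\LL)$ as in the introduction and put $\rho(M,\LL)=\sum_k\rho_k(M,\LL)t^k$. This does not require $\A$ to be essential. If $\LL$ is non-constant, then $\rho_0\ge1$. The space $H^k(M,\LL)$ is dual to $H_k(M,\LL^\vee)$.

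\begin{lemma}\label{lem:section}
Let $\Lambda\subset\PP^\ell$ be a generic linear subspace of dimension $k$. Replacing $M$ by $M\cap\Lambda$ does not change $b_j$ for $j\le k$, nor $\rho_j$ for $j<k$. Moreover,
\[
\rho_k(M,\LL)=\dim\ker\big(H_k(M\cap\Lambda,\LL^\vee)\to H_k(M,\LL^\vee)\big).
\]
\end{lemma}

\begin{proof}
The numbers $b_j$ with $j\le k$ are read off from the intersections of codimension at most $k$, which a generic section preserves. By the Lefschetz theorem (see \cite{DP}), the pair $(M,M\cap\Lambda)$ is $k$-connected. So the map on twisted homology is bijective in degrees less than $k$ and surjective in degree $k$. Now apply (\ref{eq:rho}) to both spaces, and note that $\rho_k(M\cap\Lambda,\LL)=0$.
\end{proof}

Suppose that $\LL$ has trivial monodromy around $g\in\A$. Then $\LL$ extends to a local system $\LL'$ on $M'=M(\A\smallsetminus\{g\})$. Let $\LL''$ be the restriction of $\LL'$ to $M''=M(\A^g)$. The next lemma is a quantitative form of \cite[Lemma 3.1]{LY}.

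\begin{lemma}\label{lem:triple}
We have $\rho(M',\LL')+t\rho(M'',\LL'')\preceq\rho(M,\LL)$.
\end{lemma}

\begin{proof}
The Gysin sequence of the smooth divisor $M''\subset M'$ (compare \cite{Coh02}) reads
\[
\cdots\to H^k(M',\LL')\to H^k(M,\LL)\to H^{k-1}(M'',\LL'')\overset{\gamma_k}{\longrightarrow}H^{k+1}(M',\LL')\to\cdots .
\]
Together with (\ref{eq:rho}) and (\ref{eq:dr}), it gives by induction on $k$
\[
\rho_k(M,\LL)=\rho_k(M',\LL')+\rho_{k-1}(M'',\LL'')+\rk\gamma_k .\qedhere
\]
\end{proof}

\subsection{Points and lines}

The complex Szemer\'edi--Trotter theorem of T\'oth \cite{Toth} (see also \cite{Zahl}) states that $p$ points and $q$ lines in $\C^2$ have at most
\begin{equation}\label{eq:ST}
c_0\,(p^{2/3}q^{2/3}+p+q)
\end{equation}
incidences, where $c_0$ is an absolute constant. By generic projection, the same bound holds in any complex projective space.

Given a Hermitian inner product on $\C^d$, we represent points of $\PP^{d-1}$ by unit vectors. The Gram matrix of $j$ collinear points has trace $j$ and rank at most $2$. Hence, summing over ordered pairs of distinct points among them,
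\begin{equation}\label{eq:gram}
\sum_{e\ne f}|\langle e,f\rangle|^2\ge\frac{j^2}{2}-j .
\end{equation}

A set $V$ of $N$ points spanning $\PP^{d-1}$ is \emph{semistable} if every flat of rank $i$ has at most $iN/d$ points. Part (i) below goes back to Barthe \cite{Bar} and Forster \cite{For}, and part (ii) is due to de Borbon--Panov \cite{BP1,BP2}. We recall the short proofs.

\begin{lemma}\label{lem:frame}
Let $V$ be semistable and $d\ge2$.
\begin{itemize}
\item[(i)] For every $\eta>0$ there is a Hermitian inner product on $\C^d$ such that $\sum_{e\in V}|\langle e,v\rangle|^2\le(1+\eta)N/d$ for all unit vectors $v$.
\item[(ii)] $\sum_{e\in V}|V^e|\ge(1-2/d)N^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose vectors $v_e$ representing the points. For $y\in\mathbb R^V$ put
\[
G(y)=\sum_e\exp(y_e)\,v_ev_e^*,\qquad\Psi(y)=\log\det G(y)-\frac dN\sum_ey_e .
\]
By Cauchy--Binet, $\det G(y)$ is a combination of the functions $\exp(\sum_{e\in I}y_e)$ with positive coefficients, where $I\subset V$ runs over all bases. By Edmonds' description of the matroid polytope, semistability means that $(d/N,\dots,d/N)$ is a convex combination of indicator vectors of bases. So $\Psi$ is bounded below, and its gradient takes arbitrarily small values. The vectors $w_e=\exp(y_e/2)G(y)^{-1/2}v_e$ satisfy $\sum_ew_ew_e^*=\mathrm{Id}$ and $\partial\Psi/\partial y_e=\|w_e\|^2-d/N$. Normalizing them proves (i).

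(ii) Let $\lambda$ run over the lines spanned by $V$, and put $j_\lambda=|V\cap\lambda|$. By (i) and (\ref{eq:gram}), letting $\eta\to0$, we get $\sum j_\lambda(j_\lambda-2)\le2N^2/d-2N$. Subtract this from $\sum j_\lambda(j_\lambda-1)=N(N-1)$, and use $\sum j_\lambda=\sum_e|V^e|$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:rank}}\label{sec:main}

We begin with the contribution of one hyperplane with non-trivial monodromy. The idea of passing to a smaller region through the top cohomology of a generic section appears in \cite{LMW}, where the region is a small ball.

\begin{lemma}\label{lem:red}
If $\LL$ has non-trivial monodromy around $e\in\A$, then $P(\A^e)\preceq\rho(M,\LL)$.
\end{lemma}

\begin{proof}
Send another hyperplane of $\A$ to infinity. Choose affine coordinates $z=(z_1,z')$ with $e=\{z_1=0\}$, and let $g_i$ be affine equations of the remaining hyperplanes. For $u\in\C$ put
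\begin{gather*}
M_u=\Big\{z\in\C^\ell\ \Big|\ z_1\prod_ig_i(uz_1,z')\ne0\Big\},\\
\varphi_u(z)=\|z\|^2+|z_1|^{-2}+\sum_i|g_i(uz_1,z')|^{-2}.
\end{gather*}
Then $\varphi_u$ is a strictly plurisubharmonic exhaustion of $M_u$. We have $M_0=\C^*\times M(\A^e)$. For $u\ne0$ we identify $M_u$ with $M$ by rescaling $z_1$.

Fix $0\le k<\ell$. Choose an affine subspace $\Lambda$ of dimension $k$ that is generic for $M_0$ and $M_1$. It is then generic for $M_u$ for all but finitely many $u$. The semialgebraic function $\varphi_0$ has finitely many critical values on $M_0$ and on $M_0\cap\Lambda$. Take $a$ larger than all of them, and so large that $K=\{\varphi_0\le a\}$ contains a circle $\{|z_1|=1\}\times\{z'\}$. Put $K'=\{\varphi_0\le a+3\}$. The inclusions $K\subset K'\subset M_0$ are homotopy equivalences, and they remain so after intersecting with $\Lambda$. By compactness, for small $u\ne0$,
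\[
K\subset\{\varphi_u\le a+1\}\subset\{\varphi_u\le a+2\}\subset K'\subset M_u .
\]
Fix such a $u$. The restriction of $\LL$ to $K$ extends to a local system $\LL_0$ on $M_0$. Its monodromy $T$ along the factor $\C^*$ is the monodromy of $\LL$ around $e$, so $T\ne1$.

Let $a'\in[a+1,a+2]$ be a regular value of $\varphi_u$ on $M_u\cap\Lambda$, and put $U=\{\varphi_u\le a'\}\cap\Lambda$. Consider the maps
\[
H_k(K\cap\Lambda,\LL^\vee)\to H_k(U,\LL^\vee)\to H_k(M_u\cap\Lambda,\LL^\vee).
\]
The first is injective because $K\cap\Lambda\subset U\subset K'\cap\Lambda$. By Morse theory for strictly plurisubharmonic functions, $M_u\cap\Lambda$ is obtained from $U$, up to homotopy, by attaching cells of dimension at most $k$. So the second map is injective too. The composite sends classes that vanish in $K$ to classes that vanish in $M_u$. Lemma \ref{lem:section} therefore gives $\rho_k(M_0,\LL_0)\le\rho_k(M,\LL)$.

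Finally, compute $\rho_k(M_0,\LL_0)$ on the minimal complex $S^1\times X$, where $X$ is a minimal complex for $M(\A^e)$. The block of $\partial_k$ from the cells (point)$\,\times\,$($k$-cell) to the cells ($1$-cell)$\,\times\,$($k$-cell) is a direct sum of $b_k(\A^e)$ copies of $\pm(T-1)$. Hence $\rho_k(M_0,\LL_0)\ge b_k(\A^e)$.
\end{proof}

Next we study the configurations on which deletion-restriction makes no progress. Let $R\ne\emptyset$ and $B$ be finite subsets of $\PP^{d-1}$, $d\ge2$, not necessarily disjoint. We call their points red and blue. Consider the following condition.
\begin{itemize}
\item[$(*)$] $B$ spans $\PP^{d-1}$, and for all $e\in R$ and $g\in B$ with $e\ne g$, the line $eg$ contains a point of $R\smallsetminus\{e,g\}$.
\end{itemize}

\begin{lemma}\label{lem:doubling}
Assume $(*)$ and put $s=|R|$.
\begin{itemize}
\item[(i)] A linear subspace of rank $i$ contains at most $2^{i-d}s$ red points. In particular, $s\ge2^{d-1}$, and $R$ spans $\PP^{d-1}$ and is semistable.
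\item[(ii)] There is $e\in R$ with $b_{d-2}(R^e)\ge(s/8)^{d-2}/(d-1)!$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $W$ be a proper subspace, and choose $g\in B\smallsetminus W$. The lines $eg$ with $e\in R\cap W$ meet each other only in $g$. Each of them contains a red point outside $W\cup\{g\}$. So the span of $W$ and $g$ has at least twice as many red points as $W$. Iterating gives the bound. Semistability follows from $2^{i-d}\le i/d$ for $1\le i\le d$.

(ii) We show that $\Phi(R)\ge s(s/8)^{d-2}$ by induction on $d$. This is clear for $d=2$. Let $d\ge3$ and $f\in R$. Project $R\smallsetminus\{f\}$ and $B\smallsetminus\{f\}$ from $f$. If $e$ and $g$ have distinct images, then the projection is injective on the line $eg$. Hence the two images again satisfy $(*)$. By induction, convexity and Lemma \ref{lem:frame}(ii),
\[
\Phi(R)=\sum_f\Phi(R^f)\ge8^{3-d}\sum_f|R^f|^{d-2}\ge8^{3-d}\Big(1-\frac2d\Big)^{d-2}s^{d-1}.
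\]
Since $(1-2/d)^{d-2}\ge\exp(-2)>1/8$, the induction is complete. Thus $\Phi(R^e)\ge(s/8)^{d-2}$ for some $e$, and Lemma \ref{lem:flags} applies.
\end{proof}

The second assertion of the next lemma is what makes the constant in Theorem \ref{thm:rank} independent of the dimension.

\begin{lemma}\label{lem:blue}
There are absolute constants $A\ge1$ and $d_0$ with the following property. Assume $(*)$ with $d\ge3$ and $R\cap B=\emptyset$, and put $s=|R|$ and $m=|B|$. Then $m\le As$. If $d>d_0$, then $m\le s/8$.
\end{lemma}

\begin{proof}
Let $\lambda$ run over the lines containing both a red and a blue point. Put $s_\lambda=|R\cap\lambda|$ and $m_\lambda=|B\cap\lambda|$. Then $\sum s_\lambda m_\lambda=sm$, and $s_\lambda\ge2$ by $(*)$. Counting pairs of red points shows that, for any real $j>0$, at most $2s^2/j^2$ of these lines have $s_\lambda\ge j$. So (\ref{eq:ST}) gives
\[
\sum_{j\le s_\lambda<2j}s_\lambda m_\lambda\le2jc_0\Big(m^{2/3}(2s^2/j^2)^{2/3}+m+2s^2/j^2\Big).
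\]
Let $J\ge2$ and $\varepsilon>0$. Summing over those $j=J,2J,4J,\dots$ that are less than $\varepsilon s$, we get
\begin{equation}\label{eq:dyadic}
\sum_{J\le s_\lambda<\varepsilon s}s_\lambda m_\lambda\le c_1\big(J^{-1/3}m^{2/3}s^{4/3}+\varepsilon sm+s^2/J\big)
\end{equation}
with an absolute constant $c_1$. Fix $\varepsilon=1/(8c_1)$, and call $\lambda$ \emph{heavy} if $s_\lambda\ge\varepsilon s$. There are at most $h=2/\varepsilon^2$ heavy lines.

All but at most $h^2$ blue points lie on at most one heavy line. By Lemma \ref{lem:doubling}(i), a line contains at most $s/2$ red points. Hence (\ref{eq:dyadic}) with $J=2$ gives
\[
(m-h^2)s/2\le c_1(m^{2/3}s^{4/3}+s^2)+sm/8 .
\]
So $\tau=m/s$ satisfies $3\tau/8\le c_1(\tau^{2/3}+1)+h^2/2$. This bounds $\tau$ by an absolute constant.

Now suppose that $m>s/8$. We must bound $d$. We may assume $2^{2-d}h\le1/4$. Then the heavy lines contribute at most $sm/4$ to $\sum s_\lambda m_\lambda$, by Lemma \ref{lem:doubling}(i). We have $m^{2/3}s^{4/3}\le2sm$ and $s^2\le8sm$. So we can fix an absolute constant $J$ for which the right side of (\ref{eq:dyadic}) is at most $sm/4$. The lines with $s_\lambda<J$ then contribute at least $sm/2$, and therefore
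\begin{equation}\label{eq:many}
\sum_\lambda m_\lambda\ge\frac{sm}{2J}.
\end{equation}

Apply Lemma \ref{lem:frame}(i) to $R$ with $\eta=1$. Call two distinct points $v,v'$ \emph{close} if $|\langle v,v'\rangle|^2\ge1/4$. Every point is close to at most $8s/d$ red points. By (\ref{eq:gram}), among any three collinear points two are close. Thus for each incidence $g\in\lambda$ with $g$ blue, either $g$ is close to a red point of $\lambda$, or $\lambda$ contains two close red points. There are at most $8sm/d$ incidences of the first kind. Those of the second kind involve at most $8s^2/d$ lines. By (\ref{eq:ST}) and $s\ge2^{d-1}$,
\begin{align*}
\sum_\lambda m_\lambda&\le8sm/d+c_0\big(m^{2/3}(8s^2/d)^{2/3}+m+8s^2/d\big)\\
&\le c_2\,sm\,(d^{-2/3}+2^{1-d})
\end{align*}
with an absolute constant $c_2$. Comparison with (\ref{eq:many}) bounds $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
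Put $C=1+A(8A)^{d_0}$ and $\rho=\rho(M,\LL)$. We prove that
\begin{equation}\label{eq:goal}
P(\A)\preceq(1+\kappa t)\rho
\end{equation}
for all projective arrangements and all non-constant $\LL$, with $\nu=\nu(\A)$, by induction on $|\A|$. We may assume that $\A$ is essential. Its rank $d$ is at least $2$, since $\LL$ is non-constant. If $d=2$, then $P(\A)=1+(\nu+1)t$ and $\rho_0\ge1$, so (\ref{eq:goal}) holds. Let $d\ge3$.

Let $R\subset\A$ be the set of the $s$ hyperplanes with non-trivial monodromy, and let $B=\A\smallsetminus R$. Meridians generate $\pi_1(M)$, so $R\ne\emptyset$.

Let $g\in B$ and $X\in\A^g$. The hyperplanes of $\A$ containing $X$ are the points of $\A$ on a line through $g$. Near a general point of $X$, the local system $\LL$ extends across the blue ones among them. So the monodromy of $\LL''$ around $X$ is trivial if this line has no red point, and non-trivial if it has exactly one.

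\medskip\noindent
Step 1: Suppose that $\LL''$ is non-constant for some $g\in B$. The local system $\LL'$ is non-constant as well. Neither $\nu$ nor $s$ increases when we pass to $(\A\smallsetminus\{g\},\LL')$ or to $(\A^g,\LL'')$, so neither does $\kappa$. By (\ref{eq:dr}), induction and Lemma \ref{lem:triple},
\[
P(\A)\preceq(1+\kappa t)\big(\rho(M',\LL')+t\rho(M'',\LL'')\big)\preceq(1+\kappa t)\rho .
\]

\medskip
From now on we assume that $\LL''$ is constant for every $g\in B$. Then every line through a red and a blue point contains a second red point. Let $\CC$ be a non-empty set with $B\subset\CC\subset\A$. Add the remaining hyperplanes, which are all red, one at a time. By (\ref{eq:dr}) and Lemma \ref{lem:red}, adding $e$ increases $P$ by at most $tP(\A^e)\preceq t\rho$. Hence
\begin{equation}\label{eq:add}
P(\A)\preceq P(\CC)+|\A\smallsetminus\CC|\,t\rho .
\end{equation}

\medskip\noindent
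Step 2: Suppose that $B$ has rank less than $d$ (this includes $B=\emptyset$). Let $\CC\supset B$ be a minimal subset of $\A$ of rank $d$, and take $e\in\CC\smallsetminus B$. Then $e$ is not in the span of $\CC\smallsetminus\{e\}$, so $P(\CC)=(1+t)P(\CC^e)\preceq(1+t)\rho$ by Lemma \ref{lem:red}. Since $|\A\smallsetminus\CC|\le\nu$, (\ref{eq:add}) gives $P(\A)\preceq(1+(\nu+1)t)\rho$.

\medskip\noindent
Step 3: Suppose that $B$ has rank $d$. Then $(*)$ holds. Since $m=|B|\ge d$, we have $s\le\nu$, and so $\kappa\ge Cs$. In degree $0$, (\ref{eq:goal}) says that $\rho_0\ge1$. By (\ref{eq:add}) with $\CC=B$, it remains to show that
\begin{equation}\label{eq:bluebound}
b_k(B)\le(C-1)s\,\rho_{k-1}\qquad(1\le k\le d-1).
\end{equation}
For $k=1$ this follows from $b_1(B)\le m\le As$. For $k\ge2$, pass to a generic section of dimension $k$, which does not change $\rho_{k-1}$. Dually, we project $\A$ injectively to $\PP^k$, and the images of $R$ and $B$ satisfy $(*)$ in rank $k+1$. Lemmas \ref{lem:red} and \ref{lem:doubling}(ii), applied to the section, give $\rho_{k-1}\ge(s/8)^{k-1}/k!$. Therefore
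\[
b_k(B)\le\frac{m^k}{k!}\le m\Big(\frac{8m}{s}\Big)^{k-1}\rho_{k-1}.
\]
By Lemma \ref{lem:blue} we have $m\le As$, and either $8m\le s$ or $k<d\le d_0$. In both cases the right side is at most $As(8A)^{d_0}\rho_{k-1}$. This is (\ref{eq:bluebound}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c=1/C$. Since $1\le\kappa\le C(n-\ell+1)$, Theorem \ref{thm:rank} gives
\[
\rho_{k-1}+\rho_k\ge c\,b_k/(n-\ell+1).
\]
For $1\le k\le\ell$, apply Theorem \ref{thm:rank} in degree $k$ to a generic section of dimension $k$. There $\LL$ is still non-constant, $\nu=n-k$, and $\rho_k=0$. By Lemma \ref{lem:section},
\begin{equation}\label{eq:single}
\rho_{k-1}\ge\frac{c\,b_k}{n-k+1}\ge\frac{c\,b_k}{n}\qquad(1\le k\le\ell).
\end{equation}
Since $b_{\ell+1}=0$, it follows that $\rho_{k-1}+\rho_k\ge c(b_k+b_{k+1})/n$ for $1\le k\le\ell$. The same holds for $k=0$, because $\rho_0\ge1\ge c(1+n)/n$. Now use (\ref{eq:rho}).
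\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

The local system will have non-trivial monodromy around only two hyperplanes. We take them from the subarrangement given by the next lemma, which is a form of Beck's theorem \cite{Beck}; see \cite{Do,Lund} for refinements of that theorem.

\begin{lemma}\label{lem:beck}
Let $\A$ have rank between $2$ and $D$, and put $\theta=6^{-3D^2}|\A|$. Then there is $V\subset\A$, of some rank $j+1\ge2$, with $b_j(V)>j\theta\,b_{j-1}(V)$.
\end{lemma}

\begin{proof}
We first claim that if $V$ has rank $i\ge2$ and each proper flat has at most $6^{2-i}|V|$ points, then $\Phi(V)\ge6^{-i^2}|V|^{i-1}$. This is clear for $i=2$. For $i\ge3$ the set $V$ is semistable, so the average of $|V^e|$ is at least $|V|/3$ by Lemma \ref{lem:frame}(ii). Hence $|V^e|\ge|V|/6$ for at least $|V|/6$ points $e$. For these $e$, the set $V^e$ satisfies the hypothesis in rank $i-1$. By induction, $\Phi(V)\ge6^{-(i-1)^2}(|V|/6)^{i-1}$, which proves the claim.

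Among the subsets of $\A$ of rank at least $2$, choose $V$ to maximize $6^{-D\rk V}|V|$, and let $j+1$ be its rank. Then $|V|\ge6^{-D^2}|\A|$. If $j\ge2$, every flat of $V$ of rank $j$ has at most $6^{-D}|V|$ points. So the claim applies to $V$ in all cases, and Lemma \ref{lem:flags} gives $b_j(V)\ge6^{-D^2}|V|^j/D!$. The lemma follows from $b_{j-1}(V)\le|V|^{j-1}$ and $j\cdot D!<6^{D^2}$.
\end{proof}

Let $\A$ be essential in $\PP^\ell$, and let $V$ and $\theta$ be as in Lemma \ref{lem:beck}. Choose a linear form $l_g$ for each $g\in\A$, and fix distinct $e,f\in V$. Let $F$ be a general fiber of the map $x=l_e/l_f\colon M\to\C^*$. It is the complement of an essential arrangement in $\PP^{\ell-1}$.

\begin{lemma}\label{lem:fiber}
We have $\theta\,b_{i-1}(F)\le b_i(M)$ for all $i$.
\end{lemma}

\begin{proof}
We may assume $1\le i\le\ell$. Each non-empty $U\subset\A$ defines two maps $M\to\PP^{|U|-1}$, with coordinates $(l_g)_{g\in U}$ and $(1/l_g)_{g\in U}$. Let $Z$ be a smooth projective compactification of $M$ to which all these maps extend. Let $\alpha_U$ and $\beta_U$ be the corresponding pull-backs of the hyperplane class. They are nef. For $U\subset U'$, the classes $\alpha_{U'}-\alpha_U$ and $\beta_{U'}-\beta_U$ are effective, being fixed parts of linear subsystems. Write $\alpha=\alpha_\A$ and $\beta=\beta_\A$.

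The theorem of Huh--Katz \cite[Theorem 1.1]{HK} states that $\alpha^{\ell-i}\beta^i=b_i(M)$. Applied to $F$, it gives $\overline F\cdot\alpha^{\ell-i}\beta^{i-1}=b_{i-1}(F)$, where $\overline F$ is the closure of $F$ in $Z$. We also apply it to $V$. The image $Z_V$ of $Z$ under the pair of maps defined by $V$ has dimension $j$, and on $Z_V$ we have $\beta_V^j=b_j(V)$ and $\beta_V^{j-1}\alpha_V=b_{j-1}(V)$.

Siu's criterion \cite[Theorem 2.2.15]{Laz} states that if $E_1,E_2$ are nef $\Q$-divisors on a projective variety of dimension $j$ and $E_1^j>jE_1^{j-1}E_2$, then $E_1-E_2$ is big. So $\beta_V-\theta\alpha_V$ is big on $Z_V$, and its pull-back to $Z$ is $\Q$-effective. The divisor $\overline F$ is a component of a member of $|\alpha_{\{e,f\}}|$, so $\alpha_V-\overline F$ is effective. Hence
\[
\beta-\theta\overline F=(\beta-\beta_V)+(\beta_V-\theta\alpha_V)+\theta(\alpha_V-\overline F)
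\]
is $\Q$-effective. Its intersection with $\alpha^{\ell-i}\beta^{i-1}$ is therefore non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Adding a constant summand does not change $rb_k-\dim H^k(M,\LL)$, so we may assume $r=1$. We take for $\LL$ the pull-back by $x=l_e/l_f$ of a rank one local system on $\C^*$ with monodromy different from $1$, for a suitable pair $e,f\in\A$. It is non-constant. If $\ell>k+1$, a generic section of dimension $k+1$ has the same $n$, $b_k$, $b_{k+1}$ and $\dim H^k(M,\LL)$. So we may assume $\ell\le k+1$. Choose $V$, $e$ and $f$ as above with $D=k+2$. Then $\theta=(n+1)/C_k$.

Let $\iota$ be the inclusion of $M$ in $W=\PP^\ell\smallsetminus(e\cup f)\cong\C^*\times\C^{\ell-1}$. By Brieskorn's lemma \cite{OT},
\[
R^q\iota_*\K=\bigoplus_Y\K_Y^{\oplus|\mu(Y)|},
\]
where $Y$ runs over the non-empty intersections in $W$ of hyperplanes of $\A$ that have codimension $q$, and $\mu$ is the M\"obius function. The local system $\LL$ is defined on all of $W$, so $R^q\iota_*(\LL|_M)=R^q\iota_*\K\otimes\LL$.

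There are two kinds of $Y$. If $x$ is constant on $Y$, then $Y$ is an affine space. Otherwise $x\colon Y\to\C^*$ is a homotopy equivalence, and $H^*(Y,\LL)=0$. Let $u_q$ and $v_q$ be the sums of $|\mu(Y)|$ over the $Y$ of codimension $q$ of the first and the second kind, respectively. The $Y$ of the second kind form the intersection poset of the arrangement in a general fiber of $x$, so $v_q=b_q(F)$. The Leray spectral sequences of $\iota$ for $\LL$ and for $\K$ now give
\[
\dim H^k(M,\LL)=u_k,\qquad b_k\le u_k+v_k+v_{k-1}.
\]
By Lemma \ref{lem:fiber},
\[
b_k-\dim H^k(M,\LL)\le b_{k-1}(F)+b_k(F)\le\frac{b_k+b_{k+1}}{\theta}\le C_k\,\frac{b_k+b_{k+1}}{n}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:cup}}\label{sec:cup}

Let $\LL_w$ be the local system of rank two with monodromy $\gamma\mapsto\left(\begin{smallmatrix}1&w(\gamma)\\0&1\end{smallmatrix}\right)$. It is non-constant. The connecting maps of the extension $0\to\K\to\LL_w\to\K\to0$ are $\pm\,w\cup$. By the long exact sequence and (\ref{eq:rho}), the rank of $w\cup\colon H^{k-1}(M,\K)\to H^k(M,\K)$ equals $\rho_{k-1}(M,\LL_w)$. So the proposition follows from (\ref{eq:single}).\qed

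\begin{remark}\label{rem:matroid}
Let $q=2^a$, and let $R$ be a hyperoval in $\PP^2(\F_q)$, that is, a set of $q+2$ points meeting each line in $0$ or $2$ points. Define a matroid of rank $3$ on the points of $\PP^2(\F_q)$ as follows: keep the lines that meet $R$, and replace every other line by its two-element subsets. Then $b_2$ has order $q^4$ and $n$ has order $q^2$.

In the Orlik--Solomon algebra over $\F_2$, let $w$ be the sum of the generators indexed by $R$. Checking on each flat of rank $2$, one sees that $wv=0$ whenever the coefficients of $v$ sum to zero on every line of $\PP^2(\F_q)$. The incidence matrix of this plane has rank $3^a+1$ over $\F_2$ (see \cite{AK}). So multiplication by $w$ has rank at most $3^a+1$ in degree one, while $b_2/n$ has order $4^a$. Thus Proposition \ref{prop:cup} does not extend to matroids, whatever the constant.
\end{remark}

\begin{thebibliography}{99}

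\bibitem{AK} E. F. Assmus, J. D. Key, Designs and their codes. Cambridge University Press, 1992.

\bibitem{Bar} F. Barthe, On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} {\bf 134} (1998), 335--361.

\bibitem{Beck} J. Beck, On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H os in combinatorial geometry. \emph{Combinatorica} {\bf 3} (1983), 281--297.

\bibitem{BP1} M. de Borbon, D. Panov, A Miyaoka--Yau inequality for hyperplane arrangements in $\mathbb{CP}^n$. arXiv:2411.09573.

\bibitem{BP2} M. de Borbon, D. Panov, The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections. arXiv:2601.15430.

\bibitem{Coh98} D. Cohen, Morse inequalities for arrangements. \emph{Adv. Math.} {\bf 134} (1998), 43--45.

\bibitem{Coh02} D. Cohen, Triples of arrangements and local systems. \emph{Proc. Amer. Math. Soc.} {\bf 130} (2002), 3025--3031.

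\bibitem{DP} A. Dimca, S. Papadima, Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements. \emph{Ann. of Math.} (2) {\bf 158} (2003), 473--507.

\bibitem{Do} T. Do, Extending Erd\H os--Beck's theorem to higher dimensions. arXiv:1607.00048.

\bibitem{For} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.} {\bf 65} (2002), 612--625.

\bibitem{HK} J. Huh, E. Katz, Log-concavity of characteristic polynomials and the Bergman fan of matroids. \emph{Math. Ann.} {\bf 354} (2012), 1103--1116.

\bibitem{Laz} R. Lazarsfeld, Positivity in algebraic geometry I. Springer, 2004.

\bibitem{LMW} Y. Liu, L. Maxim, B. Wang, Maximal twisted Betti numbers of complex hyperplane arrangement complements. arXiv:2511.08787.

\bibitem{LY} Y. Liu, M. Yoshinaga, Maximal Betti number for local system cohomology of hyperplane arrangement complements. arXiv:2503.23976.

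\bibitem{Lund} B. Lund, Essential dimension and the flats spanned by a point set. arXiv:1602.08002.

\bibitem{OT} P. Orlik, H. Terao, Arrangements of hyperplanes. Springer, 1992.

\bibitem{Ran} R. Randell, Morse theory, Milnor fibers and minimality of hyperplane arrangements. \emph{Proc. Amer. Math. Soc.} {\bf 130} (2002), 2737--2743.

\bibitem{Toth} C. D. T\'oth, The Szemer\'edi--Trotter theorem in the complex plane. \emph{Combinatorica} {\bf 35} (2015), 95--126.

\bibitem{Zahl} J. Zahl, A Szemer\'edi--Trotter type theorem in $\mathbb R^4$. \emph{Discrete Comput. Geom.} {\bf 54} (2015), 513--572.

\end{thebibliography}
\end{document}
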